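# Kardar-Parisi-Zhang limit and pseudo-Edwards-Wilkinson transient of an interface with periodic tilt dependence in 1+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of an integer-valued interface model, whose velocity is periodic in the tilt, have suggested a new universality class at weak non-linearity. In this class both the mean height and the variance would grow as $t^{1/2}$. For untilted interfaces on a ring, we prove that the limit of weak non-linearity $\epsilon$ is the Kardar-Parisi-Zhang equation. We also prove the two $t^{1/2}$ laws for $t\ll\epsilon^{-4}$ and identify their amplitudes. They describe the early stage of that equation. The proof uses neither a stationary measure nor exact solvability.

---

A moving line that smooths itself locally is usually described on large scales by the Kardar-Parisi-Zhang (KPZ) equation [1]
$$\partial_th=\nu\,\partial_x^2h+\tfrac\lambda2(\partial_xh)^2+\text{white noise},$$
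where $\lambda$ is the curvature of the velocity $v(a)$ as a function of the tilt $a$. For $\lambda=0$ this is the Edwards-Wilkinson (EW) equation [2], whose width grows as $t^{1/4}$. A small $\lambda$ should turn this into $t^{1/3}$ after a time of order $\lambda^{-4}$ [3]. For the continuum equation, the beginning of this crossover was computed in [4].

Grassberger [5] studied a lattice model with periodic $v(a)$ that seemed not to fit this picture. At weak non-linearity he found an EW width together with a mean height $\langle n(t)\rangle\sim t^{1/2}$, and he proposed that this "pseudo-EW" scaling is a new universality class. Grassberger, Dhar and Mohanty [6] conjectured that it becomes exact in some time window as the non-linearity vanishes. They left the window undetermined, and could not exclude that it is infinite.

The derivations of the KPZ equation known to us do not cover this model. They use an exact Cole-Hopf transformation [7], explicit stationary measures [8,9], additive Gaussian noise [10], or weak noise [11]. Yang [12] treats unknown stationary measures, but by perturbing a process with Bernoulli measures, and too weakly to change $\lambda$. The recent fluctuation bounds of [13] also require product measures. In the present model the noise is strong and depends on the configuration, and we know no explicit stationary measure even at the EW point. In this letter we derive the KPZ equation for it, using couplings and a finite number of renormalization steps.

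The model has integer heights $n(x,t)$ at the sites $x\equiv t\pmod 2$ of a ring of even length $L$. With $n_{\rm in}=n(x-1,t)+n(x+1,t)$, all sites are updated by
$$n(x,t+1)=n_{\rm in}/2+\eta .$$
For odd $n_{\rm in}$, $\eta=\pm\frac12$ with probabilities $q,1-q$. For even $n_{\rm in}$, $\eta=\pm1,0$ with probabilities $p_{\pm1},p_0$. The two mean steps and their difference are
$$\mu_o=q-\tfrac12,\qquad \mu_e=p_1-p_{-1},\qquad \epsilon=\mu_o-\mu_e .$$
We call the model *symmetric* if $\mu_o=\mu_e=0$.

If $p_1\le q\le 1-p_{-1}$, the rule can be written as
$$n(x,t+1)=\lfloor (n_{\rm in}+\xi)/2\rfloor , \tag{1}$$
with independent $\xi=-1,0,1,2$ of probabilities $p_{-1},\,1-q-p_{-1},\,q-p_1,\,p_1$. Interfaces driven by the same $\xi$ then stay ordered, and their maximal distance cannot grow.

On a ring the height differences stay bounded, because $|\eta|\le1$ and averaging has a spectral gap. They form a finite Markov chain, so $v=\lim\langle n(t)\rangle/t$ exists. It lies between $\mu_o$ and $\mu_e$.

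By weak non-linearity we mean the limit
$$0<p_0<1\text{ fixed},\qquad \epsilon\to0,\qquad |\mu_o|+|\mu_e|=O(|\epsilon|),\qquad \epsilon^2L\to\Lambda\in(0,\infty). \tag{2}$$
The third condition is automatic on the surface $v=0$ studied in [5].

Let $\rho_t(a)$, for odd $t$, be the probability that $n(1,t)-n(-1,t)$ is odd in the symmetric model on $\mathbb Z$ started from $\lfloor ax\rfloor$. Define
$$\rho=\lim_{t\to\infty}\rho_t(0),\qquad \kappa=\lim_{t\to\infty}t^{1/2}\big[\rho_t(t^{-1/4})-\rho_t(0)\big],\qquad \chi=\tfrac14\rho+(1-p_0)(1-\rho). \tag{3}$$

**Theorem 1:** *The limits (3) exist. Assume (2), and let the deterministic initial data $\epsilon n(X/\epsilon^2,0)$ converge uniformly to a continuous function $\mathcal H_0$. There is $w=v+O(|\epsilon|^3)$ such that $\epsilon[n(X/\epsilon^2,T/\epsilon^4)-wT/\epsilon^4]$ converges in law, locally uniformly, to the Cole-Hopf solution of*
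$$\partial_T\mathcal H=\tfrac12\partial_X^2\mathcal H+\kappa(\partial_X\mathcal H)^2+\sqrt{2\chi}\,\dot{\mathcal W} \tag{4}$$
*on the circle of length $\Lambda$, started from $\mathcal H_0$. Moreover, $\kappa\ge1/64$ for $p_0\ge3/4$, and $\kappa=0$ for $p_0=1/2$.*

Here $\dot{\mathcal W}$ is space-time white noise. The Cole-Hopf solution is defined by requiring that $\mathcal X=(e^{2\kappa\mathcal H}-1)/(2\kappa)$, or $\mathcal X=\mathcal H$ if $\kappa=0$, solves the Itô equation
$$\partial_T\mathcal X=\tfrac12\partial_X^2\mathcal X+\sqrt{2\chi}\,(1+2\kappa\mathcal X)\dot{\mathcal W}. \tag{5}$$

**Theorem 2:** *Assume (2) and $n(x,0)=0$. Fix any $\delta>0$, and let $t\ge|\epsilon|^{-\delta}$ with $\epsilon^4t\to0$. Then*
$${\rm Var}[n(x,t)]=\Big(\frac{2\chi}{\sqrt\pi}+o(1)\Big)t^{1/2},\qquad \langle n(t)\rangle-vt=-\Big(\frac{2\kappa\chi}{\sqrt\pi}+o(1)\Big)\epsilon\,t^{1/2}.$$

This proves the conjecture of [6] at zero tilt, in the time-integrated form measured in [5]. A much simpler argument addresses the possibility of an infinite window at fixed parameters.

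**Theorem 3:** *Fix parameters with $p_1\le q\le1-p_{-1}$, and start from $n=0$ on $\mathbb Z$. If $\langle n(t)\rangle=vt+(b+o(1))t^{1/2}$ with $b\ne0$, then $\|n(x,t)-\langle n(t)\rangle\|_{L^r}\ge c\,t^{1/2-1/r}$ for every $r\ge1$ and large $t$. In particular, no moment of order $r>4$ has EW scaling.*

**Proof:** The height $n(0,2t)$ depends on only $t+1$ heights at time $t$. Comparing these, by (1), with a flat interface at height $\lfloor\langle n(t)\rangle\rfloor$ gives
$$|\langle n(2t)\rangle-2\langle n(t)\rangle|\le 2+(t+1)^{1/r}\|n(x,t)-\langle n(t)\rangle\|_{L^r}.$$
The left side is asymptotic to $(2-\sqrt2)|b|t^{1/2}$. QED.

To prove Theorems 1 and 2, we show that the conditional mean of a reflection-symmetric observable, a time $t$ ahead, is a combination of a constant, the squared slope and the curvature, up to an error of about $1/t$. We then adjust three parameters of a discrete Cole-Hopf transformation to cancel these three terms. It is enough to reach $t$ slightly beyond $\epsilon^{-2}$.

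Approximate Cole-Hopf transformations appear in [8,12], and multiscale replacement of observables in [9,12]. Our iteration is modelled on Wilsonian renormalization, as in [14], and on large-scale regularity arguments in homogenization [15].

We first fix notation. Put $N=1/|\epsilon|$. Lemmas 1–3 use only $\mu_o,\mu_e=O(1/N)$ and $L\asymp N^2$, so they also apply to the symmetric model, with any large $N$. The four probabilities in (1) are bounded away from zero.

We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le(\log N)^CB$. A quantity is *negligible* if it is smaller than every power of $1/N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

A *profile* $h$ is a height configuration on either sublattice, interpolated linearly. It is *regular* if
$$[h]:=\sup_{x\ne y}\frac{|h(x)-h(y)|}{|x-y|^{1/2}}\prec1 .$$
Bounds on functions of $h$ are understood to hold uniformly on regular profiles. The power of $\log N$ in a conclusion may depend on the power in the hypothesis.

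Write $n_t=n(\cdot,t)$, let $\mathcal F_t$ be the past up to time $t$, and let $\mathcal T^tF(h)=\mathbb E[F(n_t)\mid n_0=h]$. Put $u=h(1)-h(-1)$ and $\omega=1\{u\text{ odd}\}$. The first two conditional moments of $\eta$ at the origin are
$$m=\mu_e+\epsilon\omega,\qquad m_2=\tfrac14\omega+(1-p_0)(1-\omega).$$
We write $\omega_s(y)$ for $\omega(n_s(y+\cdot))$, and similarly for $m$. With $Pf(x)=\frac12[f(x-1)+f(x+1)]$,
$$n_t=P^th+\mathcal M_t+\mathcal A_t,\qquad \mathcal M_t=\sum_{s<t}P^{t-1-s}(\eta_s-m_s),\qquad \mathcal A_t=\sum_{s<t}P^{t-1-s}m_s. \tag{6}$$

Let $\Delta f(x)=f(x+2)+f(x-2)-2f(x)$ and $\nabla_rf=f(\cdot+r)-f$, for even $r$. For small $|d|$, including $d=0$, the operator $Q=P+d\Delta P$ has symbol $\cos\varphi\,(1-4d\sin^2\varphi)$. Standard Fourier estimates give, for its kernels and $t=O(L^2)$,
$$\|Q^t\|_1\le C,\quad \|Q^t\|_2^2\le \frac C{\sqrt{1+t}},\quad \|\nabla_rQ^t\|_1\le \frac{Cr}{\sqrt{1+t}},\quad \sum_t\|\nabla_rQ^t\|_2^2\le Cr. \tag{7}$$
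By Azuma's inequality, w.o.p. $[\mathcal M_t]\prec1$ and $\|\mathcal M_t\|_\infty\prec t^{1/4}$.

**Lemma 1:** *Let $N^c\le\tau=O(N^2)$ for some $c>0$, and $R=\tau^{1/2}\log^2N$. Let $n,n'$ have the same noise, and start from profiles $h,h'$ that differ by at most a power of $N$.*

*(a) If $h=h'$ on an interval, then w.o.p. $n_\tau=n'_\tau$ at all points farther than $R/2$ from its complement.*

*(b) The total variation distance between the laws of $n_\tau$ and $n'_\tau$ on $[-R,R]$ is $\prec\tau^{-1/4}\max_{|x|\le2R}|h-h'|$, up to a negligible term.*

*(c) In the symmetric model with regular $h,h'$, the gradients of $n_\tau$ and $n'_\tau$ differ at a given site with probability $\prec\tau^{-1/4}$.*

**Proof:** Suppose that $D=n'-n$ takes values in $\{0,1\}$. By (1), a site whose two parents have equal $D$ inherits that value. Otherwise it gets $D=1$ exactly when $n_{\rm in}+\xi$ is odd. This has conditional probability $\frac12\pm\epsilon$, since $\xi$ is odd with probability $\frac12+\epsilon$. Thus the domain walls of $D$ are walks with drift at most $2|\epsilon|$.

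For (a), enclose $h'$ between profiles $h+j1_{\rm outside}$, with integers $|j|\le N^C$. Consecutive ones differ by two domain walls. Since $|\epsilon|\tau=O(\tau^{1/2})$, w.o.p. none of these walls moves by $R/2$.

For (b) and (c), part (a) allows us to truncate $h'-h$ at its maximal modulus on $[-2R,2R]$. We can then join $h$ to $h'$ by at most twice that many steps with differences in $\{0,1\}$.

In (c) we center the window at the given site and first subtract an integer constant, so that $\prec\tau^{1/4}$ steps are needed. For each step, $D$ is a voter model. Its values at adjacent sites differ only if two coalescing walks have not met, which has probability $O(\tau^{-1/2})$. This gives (c).

For one step in (b), put $\beta=\tau^{-1}\log^4N$ and modify the noise of $n'$ in $[-2R,2R]$. Whenever the common noise would produce $D=1$ and $\xi\ge1$, use $\xi'=\xi-2$ with probability $\beta$. This produces $D=0$. Each conditional probability of $\xi'$ changes by $O(\beta)$. The relative entropy of the modified noise is therefore $O(\beta^2R\tau)$, and by Pinsker's inequality its law changes by $\prec\tau^{-1/4}$ in total variation. It remains to show that now $D_\tau=0$ on $[-R,R]$ w.o.p.

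Both parities occur among the values $\xi\ge1$. Hence $D$ is dominated by the following Domany-Kinzel automaton [16], with $\beta'=c\beta$. A site in the window is set to zero with probability $\beta'$. Any other site takes the maximum of its parents with probability $2|\epsilon|$, and otherwise copies a random parent.

Trace the ancestors of a site in $[-R,R]$. W.o.p. they stay in the window, so we may let the killing act on all of $\mathbb Z$. Let $A'_j\subset A_j$ be the sets of ancestors after $j$ steps, with and without killing.

By translation invariance, $\mathbb E|A_j|$ is the mean size of the interval grown from one occupied site. That size is a walk with drift $2|\epsilon|$ absorbed at zero, which survives $j$ steps with probability $O(j^{-1/2}+|\epsilon|)$. So for $j\le s:=\lceil1/\beta'\rceil$,
$$\mathbb E|A_j|-1=O(|\epsilon|\sqrt s)=o(1).$$
At each time with $|A_j|=1$, everything is killed with probability $\beta'$. Therefore
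$$\mathbb E|A'_s|\le(1-\beta')^s+\beta'\sum_{j<s}\mathbb P(|A_j|\ge2)+\mathbb E|A_s|-1\le\tfrac12 .$$
The ancestors of a set are the union of the ancestors of its points, so $\mathbb E|A'_{js}|\le2^{-j}$. Since $\tau/s\asymp\log^4N$, survival has negligible probability. QED.

The next lemma converts bounds on conditional means into bounds on sums.

**Lemma 2:** *Let $U_s(y)$, $s\le N^C$, be adapted, with second moments bounded by a power of $N$. Take a bounded number of lags $0=j_0<j_1<\dots$ and numbers $b_0\ge b_1\ge\dots\ge N^{-C}$. Suppose that w.o.p. $\mathbb E[U_s(y)\mid\mathcal F_{s-j_i}]\prec b_i$ whenever $j_i\le s$, and let $i(s)$ be the largest such $i$. Then for deterministic weights $\psi$, w.o.p.*
$$\sum_{s,y}\psi_s(y)U_s(y)\prec\sum_sb_{i(s)}\|\psi_s\|_1+\max_i b_i\Big(j_{i+1}\sum_s\|\psi_s\|_1^2\Big)^{1/2}.$$
*Suppose also that, for each lag $j_i<L$, $U_s(y)$ is determined by $\mathcal F_{s-j_i}$ and by $n_s$ on $[y-3,y+3]$. Then the last term can be replaced by $\max_ib_ij_{i+1}(\sum_s\|\psi_s\|_2^2)^{1/2}$.*

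**Proof:** Telescope $U_s(y)$ through its conditional means. The last of these gives the first term.

The difference between lags $j_i$ and $j=j_{i+1}$ has mean zero given $\mathcal F_{s-j}$, and is $\prec b_i$ w.o.p. By the moment bound, truncating and recentering it has a negligible effect. Along each residue class of $s$ modulo $j$, these variables are martingale differences. Apply Azuma's inequality to each class, and sum over classes by Cauchy-Schwarz.

Under the additional hypothesis, differences at sites more than $2j+6$ apart are conditionally independent. We then split space as well, and use $O(j^2)$ classes. If $j\ge L$, each class contains just one site at each of its times. QED.

We now introduce the scales. Fix a large integer $K$ and integer times $\tau_0<\dots<\tau_{K+1}$ with
$$\tfrac14\tau_k^{1.01}\le\tau_{k+1}\le4\tau_k^{1.01},\qquad \tau_0\le N^{1/2000},\qquad \tau_K\asymp N^2.$$
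Thus $\tau_{K+1}\asymp N^{2.02}$. By increasing $K$ we can make $\tau_0$ an arbitrarily small power of $N$. At step $k$ we abbreviate
$$\tau=\tau_k,\quad t=\tau_{k+1},\quad R=\tau^{1/2}\log^2N,\quad M=(t/\tau)^{1/2}\asymp\tau^{1/200},\quad \mathsf M={\rm diag}(1,M^{-1},M^{-3/2}).$$

Let $\Omega=\{h:[h]\le N^{1/4}\}$ and $\mathcal R_kF=\mathcal T^{t-\tau}(1_\Omega F)$. Let $\mathcal O_k$ be the class of functions $F$ with the following properties:

- $F$ is invariant under $x\to-x$ and under $h\to h+1$.
- $F$ is bounded on $\Omega$ by a power of $N$.
- The values of $F$ on regular profiles that agree on $[-R,R]$ differ negligibly.

Let $H_s$ be the convolution of $h$ with a Gaussian of variance $s$. For regular $h$ we have $H_s^{(j)}\prec s^{1/4-j/2}$ for $j\ge1$. We also have $P^sh-H_s\prec1$, since the endpoint of a simple random walk can be coupled to a Gaussian at mean distance $O(1)$. Define the vector
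$$B^s=(B_0^s,B_1^s,B_2^s)=\big(1,\ s^{1/2}H_s'(0)^2,\ s^{3/4}H_s''(0)\big).$$
Its entries are $\prec1$, and for $s=\tau_k$ they belong to $\mathcal O_k$.

**Lemma 3:** *For $0\le k\le K$ the following hold.*

*(a) There is $v_k=O(1/N)$ such that, from any regular profile and for all $s\le t$, w.o.p. $n_s$ is regular and $\|\mathcal A_s-v_ks\|_\infty\prec\tau^{1/4}M^{-2}$.*

*(b) There is a linear map $\alpha$ into $\mathbb R^3$ such that, if $F\in\mathcal O_k$ and $F\prec b$ with $b\ge N^{-C}$, then $\alpha(F)\prec b$ and*
$$\mathcal R_kF=\alpha(F)\cdot\mathsf MB^t+O_\prec(bM^{-2}).$$

*(c) $\mathcal R_kB^\tau=\mathsf U\mathsf MB^t+O_\prec(M^{-2})$, where $\mathsf U$ is the identity matrix except for the entry $\mathsf U_{10}\prec1$.*

**Proof:** For $k=0$, part (a) follows from (6), since $\|\mathcal A_s\|_\infty=O(\tau_1/N)$. We show that (a) implies (b) and (c) at the same step, and then complete the induction for (a).

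The idea is to imitate $h$ by biasing the noise of an initially flat interface. Put $t'=t-2\tau$ and
$$z_1=\tau^{1/4}H_{t'}'(0)\prec M^{-1/2},\qquad z_2=\tau^{3/4}H_{t'}''(0)\prec M^{-3/2}.$$
Let $g_1=\tau^{-1/4}x$ and $g_2=\tau^{-3/4}x^2/2$, both multiplied by a smooth even cutoff that falls from $1$ to $0$ between $|x|=2R$ and $3R$. Put $g=z_1g_1+z_2g_2$. By Taylor's formula,
$$P^{t'}h=H_{t'}(0)+g+O_\prec(\tau^{1/4}M^{-5/2})\qquad\text{on }[-2R,2R].$$

Start $n'$ from $0$. In the step from time $t'-\tau+j$, for $0\le j<\tau$, move the signed probability
$$\gamma=\big[(j+1)g-jPg\big]/\tau$$
from $\xi=0$ to $\xi=2$. This adds $\gamma$ to the drift for either parity. By telescoping, it adds exactly $g$ to (6) at time $t'$.

We have $\gamma\prec|z|\tau^{-3/4}$ and $\sum\gamma^2\prec|z|^2$. The likelihood ratio $\mathcal L_z$ of the biased noise is a polynomial in $z$, and $\mathbb E|\mathcal L_z|^2\le\exp(C\sum|\gamma|^2)$ even for complex $z$. Hence (a) holds for $n'$ too, with the same $v_k$ and with $\mathcal A'$ built from the unbiased function $m$.

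Couple the two noises site by site, so that they differ with probability $|\gamma|$. Where both the noises and the gradients agree, $\eta=\eta'$. Let $t_0=\lceil\tau^{1/5}\rceil$. In a backward light cone of depth $t_0$, both noises can be made equal to one symmetric noise, except with probability $\prec t_0^2\tau^{-1/2}$. Lemma 1(c) then shows that, at all times after $t_0$,
$$\mathbb P(\eta\ne\eta')\prec t_0^2\tau^{-1/2}+t_0^{-1/4}\prec M^{-10}.$$
The martingale increments are orthogonal, so (7) gives
$$\mathbb E|\mathcal M_s(x)-\mathcal M'_s(x)|^2\prec t^{1/2}M^{-10}+t_0t^{-1/2}\prec\tau^{1/2}M^{-9},\qquad t/2\le s\le t. \tag{8}$$

Use (8) on a grid in $[-2R,2R]$ with spacing $\tau^{1/2}M^{-4}$, which has $\prec M^4$ points. Between grid points use $[\mathcal M_s],[\mathcal M_s']\prec1$. Together with (6) and (a), this yields
$$\mathbb E\max_{|x|\le2R}\big|n_{t'}-n'_{t'}-\lfloor H_{t'}(0)\rfloor\big|\prec\tau^{1/4}M^{-2}.$$

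Now apply Lemma 1(b) to the remaining $\tau$ steps. The final profiles can be coupled to agree on $[-R,R]$, up to an integer constant, except with probability $\prec M^{-2}$. Both are regular w.o.p. Consequently
$$\mathcal R_kF(h)=\Phi(z)+O_\prec(bM^{-2}),\qquad \Phi(z)=\mathbb E\big[(1_\Omega F)(n_{t-\tau})\,\mathcal L_z\mid n_0=0\big].$$

The polynomial $\Phi$ is even in $z_1$, by reflection. It is $\prec b$ for complex $|z|\le(\log N)^{-C}$. Cauchy's estimates give
$$\Phi(z)=\alpha_0+\alpha_1z_1^2+\alpha_2z_2+O_\prec\big(b(z_1^4+z_2^2)\big),\qquad \alpha_i\prec b.$$
Finally, $z_1^2=M^{-1}B_1^t+O_\prec(M^{-3})$ and $z_2=M^{-3/2}B_2^t+O_\prec(M^{-3})$. This proves (b).

For (c), take $\gamma=0$. By (6), (8) and (a),
$$n_{t-\tau}=n'_{t-\tau}+H_{t-\tau}$$
up to an error of $L^2$ norm $\prec\tau^{1/4}M^{-2}$ at every point. Insert this into $B^\tau$. Terms linear in $n'$ have mean zero, by translation invariance. The term quadratic in $n'$ is the constant $\mathsf U_{10}$, and $H_{t-\tau}$ contributes $\mathsf MB^t$.

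Now assume the lemma for all indices below $k$. By Lemma 1(a), $\mathcal T^{\tau_j}\omega\in\mathcal O_j$. Applying (b) repeatedly, and subtracting a constant each time, gives
$$\mathcal T^{\tau_j}\omega=c_j+O_\prec\big((\tau_0/\tau_j)^{1/2}\big),\qquad j\le k. \tag{9}$$
Averaging (9) over $n_{\tau_k-\tau_j}$ shows that every $c_j$ can be replaced by $c_k=\mathcal T^{\tau_k}\omega(0)$.

Put $v_k=\mu_e+\epsilon c_k$. Apply the first form of Lemma 2 to $\omega_s(y)-c_k$, with lags $0,\tau_0,\dots,\tau_k$. Here $b_{i(s)}\le C\tau_0^{1/2}M(1+s)^{-1/2}$ for $s\le t$. So both terms of that lemma are $\prec\tau_0^{1/2}M(\sum_s\|\psi_s\|_1^2)^{1/2}$. Since $\tau_0^{1/2}M/N\le N^{-0.98}$, (7) gives w.o.p.
$$\mathcal A_s-v_ks\prec N^{-0.98}t^{1/2},\qquad \nabla_r\mathcal A_s\prec N^{-0.98}\min(r,t^{1/2}).$$
As $t=O(N^{2.02})$ and $M=O(N^{0.01})$, these bounds are smaller than $\tau^{1/4}M^{-2}$ and $r^{1/2}$, respectively. This proves (a). QED.

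We next identify the coefficients. Let $\mathcal T_0$ be the operator $\mathcal T$ of the symmetric model on $\mathbb Z$, and put $W=m_2/2-u^2/8$.

**Lemma 4:** *For $F$ in the span of $1,\omega,u^2$, there are constants $\bar F$, $\kappa_F$ and $c>0$ such that $\mathcal T_0^tF(0)=\bar F+O(t^{-1/4})$ and*
$$\mathcal T_0^tF(h)-\mathcal T_0^tF(0)=t^{-1/2}\big[\kappa_FB_1^t(h)+O(t^{-c})\big] \tag{10}$$
*whenever $[h]\le(\log t)^C$. We have $\bar\omega=\rho$, $\kappa_\omega=\kappa$ and $\kappa_W=-1/2$. The assertions about $\kappa$ in Theorem 1 hold.*

**Proof:** Given a large $t$, choose $N$ and the scales so that $t=\tau_{701}$. The light cones below are then shorter than the ring, so the ring can stand in for $\mathbb Z$.

The bound (9) holds for $F$ by the same proof. At step $700$ we have $\tau_0\le M^{1/2}$. Hence the curvature term and the remainder in Lemma 3(b) are $O(t^{-1/2-c})$. This gives (10) with a coefficient $\kappa_F(t)\prec\tau_0^{1/2}$.

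We can fix this coefficient by evaluating at the profile $h_t=\lfloor t^{-1/4}x\rfloor$, continued as a constant beyond $|x|=t^{1/2}\log^3t$. Indeed, $B_1^t(h_t)=1+O(t^{-1/4})$.

Make one more step, applying Lemma 3(c) to $B_1^t$ and Lemma 3(b) to the remainder. This shows that $\kappa_F(t')=\kappa_F(t)+O(t^{-c})$ for every $t'$ within a factor $4$ of $t^{1.01}$. Thus $\kappa_F(\cdot)$ varies by $O(s^{-c'})$ on each interval $[s,2s]$. It therefore converges at a polynomial rate, which proves (10).

Averaging (10) over an initially flat interface of age at most $t$ shows that $\mathcal T_0^sF(0)$ varies by $\prec t^{-1/2}$ for $t\le s\le2t$. This gives $\bar F$. By Lemma 1(a), the cutoff in $h_t$ has a negligible effect, so the limits (3) exist and equal $\bar\omega$ and $\kappa_\omega$.

Let $e_j(y)=P^j(y+1)-P^j(y-1)$. Then $\|e_j\|_2^2=4[P^{2j}(0)-P^{2j+2}(0)]$. These numbers are $O(j^{-3/2})$ and sum to $4$. By (6),
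$$\mathcal T_0^tu^2(h)=u(P^th)^2+\sum_{j<t}\sum_ye_j(y)^2\,\mathcal T_0^{t-1-j}m_2(h(y+\cdot)).$$
Subtract the values at $h=h_t$ and $h=0$, and multiply by $t^{1/2}$. The first term tends to $4$. By (10), the terms with $j\le\sqrt t$ tend to $4\kappa_{m_2}$. The other terms tend to zero, by (10) if $t-j>\sqrt t$ and by boundedness otherwise. Hence $\kappa_{u^2}=4+4\kappa_{m_2}$, that is, $\kappa_W=-1/2$.

For $p_0=1/2$, $\xi$ is uniform on four consecutive integers. All new heights then have independent fair parities, so $\kappa=0$.

For $p_0\ge3/4$ we use the identity
$$\mathbb E\big[e^{i\varphi n(x,t+1)}\mid n_{\rm in}\big]=f(\varphi)e^{i\varphi n_{\rm in}/2}+f(\varphi+2\pi)e^{i(\varphi+2\pi)n_{\rm in}/2},$$
where
$$f(\varphi)=\cos^2(\varphi/4)\big[1-4(1-p_0)\sin^2(\varphi/4)\big]\ge\cos^4(\varphi/4)\ge0.$$
Iterating it from $(-1)^u=e^{i\pi u}$ gives $\mathcal T_0^t(-1)^u=\sum_l w_le^{i\langle\varphi_l,h\rangle}$ with all $w_l\ge0$. Therefore
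$$\Gamma(h)^2:=\mathcal T_0^t\omega(h)-\mathcal T_0^t\omega(0)=\tfrac14\sum_lw_l\big|1-e^{i\langle\varphi_l,h\rangle}\big|^2,$$
and $\Gamma(h+h')\le\Gamma(h)+\Gamma(h')$.

Take $t$ odd and $h^*(x)=x/2$ on the even sites. The term that never uses a shift by $2\pi$ has $\langle\varphi_l,h^*\rangle=\pi$. Its weight is $\prod_{j<t,\,y}f(\pi e_j(y))\ge4^{-4}$, because $\cos^4(\varphi/4)\ge4^{-\varphi^2/\pi^2}$ for $|\varphi|\le\pi$. So $\Gamma(h^*)\ge1/16$.

On the other hand, with $J=\lfloor t^{1/4}\rfloor$,
$$h^*=\sum_{j=0}^{J-1}\lfloor(x/2+j)/J\rfloor .$$
By (10) and Lemma 1(a), each summand has $\Gamma^2=(\kappa/4+o(1))t^{-1/2}$. Subadditivity gives $1/16\le\sqrt\kappa/2$. QED.

We can now tune the Cole-Hopf transformation. For $\theta=O(1/N)$, define $Y$ and $V$ by
$$Y=Pe^{\theta h},\qquad 1+V=\frac{\mathbb E[e^{\theta\eta}\mid u]}{\cosh(\theta u/2)}.$$
As observables, $Y$ and $\Delta Y$ are evaluated at the origin. The conditional mean of $e^{\theta n}$ there, after one step, is $Y(1+V)$. Taylor expansion gives
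$$V/\theta=m+\theta W+O_\prec(N^{-2}).$$
At $\theta=0$, all quotients by $\theta$ are read as limits.

Let $\mathcal V$ be the span of $NYV/\theta$, $Y$, $YW$ and $\Delta Y/\theta$, with coefficients bounded by a power of $N$. For $F\in\mathcal V$ put
$$S_kF=e^{-\theta h(0)}\mathcal T^{\tau_k}F\quad(k\le K),\qquad S_{K+1}F=\mathcal R_KS_KF .$$

**Lemma 5:** *There are $\theta=2\epsilon\kappa+o(1/N)$, $c_0=O(1)$ and $c_2\prec\tau_0^{1/4}$ such that*
$$G=NYV/\theta-c_0Y-c_2\Delta Y/\theta$$
*satisfies $e^{-\theta h(0)}G\prec\tau_0$ and $S_kG\prec\tau_0/\tau_k$ for $0\le k\le K+1$.*

**Proof:** Start from $h\in\Omega$, and let $s=O(N^2)$. In (6), $P^sh-h=O(N^{3/4})$, $\mathcal A_s=O(N)$, and $\mathcal M_s$ is sub-Gaussian with variance $O(N)$. Thus every moment of $e^{-\theta h(0)}F(n_s)$ is bounded by a power of $N$. We may therefore discard events of negligible probability. In particular, $S_kF\in\mathcal O_k$ for $k\le K$, by Lemma 1(a).

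For regular $h$, Lemma 3(a) gives w.o.p.
$$\|n_s-h-v_ks\|_\infty\prec\tau_{k+1}^{1/4}\le N^{0.51},\qquad s\le\tau_{k+1}. \tag{11}$$
So $e^{\theta(n_s(0)-h(0))}$ is deterministic up to a relative error $\prec N^{-0.49}\le M^{-2}$. If $S_kF\prec b$, it follows that
$$S_{k+1}F=\lambda_k\mathcal R_kS_kF+O_\prec(bM^{-2}). \tag{12}$$
Here $\lambda_k=e^{\theta v_k(\tau_{k+1}-\tau_k)}\asymp1$ for $k<K$, and $\lambda_K=1$.

Let $|\theta-2\epsilon\kappa|\le1/N$. Define a vector of three observables and a first approximation to $G$ by
$$E^0=\Big(Y,\ -2\tau_0^{1/2}Y\big[W-\mathcal T_0^{\tau_0}W(0)\big],\ \tfrac14\tau_0^{3/4}\Delta Y/\theta\Big),$$
$$G^0=NYV/\theta-N(\theta-2\epsilon\kappa)YW-c_*Y.$$

In computing $S_0$ of any of the four generators of $\mathcal V$, we may use the symmetric dynamics and drop the exponential factors. The error is $\prec\tau_0^2/N$, as one sees by coupling the noises in the light cone. Also, the local limit theorem gives $\Delta P^{s+1}h(0)=4H_s''(0)+O_\prec(1/s)$. Lemma 4 and $\kappa_{\omega+2\kappa W}=0$ now show that, for a suitable $c_*=O(1)$ and some $c>0$,
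$$S_0E^0=B^{\tau_0}+O(N^{-c}),\qquad S_0G^0\prec b_0:=\tau_0^{-1/2-c}.$$

Suppose inductively that $S_kE^k=B^{\tau_k}+O(N^{-c})$ and $S_kG^k\prec b_k:=b_0\tau_0/\tau_k$. By Lemma 3 and (12),
$$S_{k+1}E^k=\mathsf J\mathsf MB^{\tau_{k+1}}+O_\prec(M^{-2}),\qquad S_{k+1}G^k=\alpha\cdot\mathsf MB^{\tau_{k+1}}+O_\prec(b_kM^{-2}),$$
with $\mathsf J=\lambda_k\mathsf U+O_\prec(N^{-c})$ and $\alpha\prec b_k$. In particular $\mathsf J^{-1}\prec1$. Set
$$E^{k+1}=\mathsf M^{-1}\mathsf J^{-1}E^k,\qquad G^{k+1}=G^k-\alpha\cdot\mathsf J^{-1}E^k.$$
Then $S_{k+1}E^{k+1}=B^{\tau_{k+1}}+O_\prec(M^{-1/2})$ and $S_{k+1}G^{k+1}\prec b_{k+1}$. The induction continues, with a smaller $c$ if necessary.

For $j\ge k$, the entries of $E^j$ are combinations of those of $E^k$ with coefficients $\prec(\tau_j/\tau_k)^{3/4}$. Since $b_j(\tau_j/\tau_k)^{3/4}\le b_k$, the difference $G^{K+1}-G^k$ is such a combination with coefficients $\prec b_k$. Hence $S_kG^{K+1}\prec b_k$ for every $k$. The case $k=0$ also shows that
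$$G^{K+1}=NYV/\theta-c_0Y-c_1YW-c_2\Delta Y/\theta,$$
with $c_0=O(1)$, $c_2\prec\tau_0^{1/4}$ and $c_1=N(\theta-2\epsilon\kappa)+o(1)$, uniformly in $\theta$.

The maps $\alpha$ of Lemma 3 are finite sums that do not involve $\theta$. So $c_1$ is continuous in $\theta$, and it vanishes at some $\theta=2\epsilon\kappa+o(1/N)$. Take $G=G^{K+1}$ at this value. QED.

**Proof of Theorem 1:** Both (1) and (4) are contractions in the maximum norm. It therefore suffices to treat smooth $\mathcal H_0$ and lattice data with $[n_0]=O(1)$.

Define $w$ by $e^{\theta w}=1+\theta c_0/N$, and put
$$Z_t=e^{\theta(n_t-wt)},\qquad \Xi_t=(Z_t-1)/\theta,\qquad G_t(y)=e^{-\theta w(t+1)}G(n_t(y+\cdot)).$$
With $d=e^{-\theta w}c_2/N\to0$, the definition of $G$ gives the exact equation
$$\Xi_{t+1}=Q\,\Xi_t+N^{-1}G_t+\zeta_t. \tag{13}$$
Given $\mathcal F_t$, the $\zeta_t(y)$ are independent, centered and bounded by $CZ_t(y)$. Their variances are $Z_t(y)^2[m_2+O(1/N)]$.

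We first compare $w$ with $v_K$. Start flat and take $t=\tau_K$. By (13) and Lemma 5, $|\mathbb E\,\Xi_t|\le1$. By (11), w.o.p.
$$\Xi_t=\big(e^{\theta t(v_K-w)}-1\big)/\theta+O_\prec(N^{0.51}).$$
As $\theta t(v_K-w)=O(1)$, this forces $v_K-w\prec N^{-1.49}$. Hence, from any regular profile, w.o.p.
$$\|n_s-h-ws\|_\infty\prec N^{0.53},\qquad s\le\tau_{K+1}. \tag{14}$$

Fix $\ell>\|\mathcal H_0\|_\infty$ and consider times $O(N^4)$. Let $\sigma$ be the first time at which $\|n_t-wt\|_\infty>\ell N$ or $[n_t]>\log^2N$. Put $s'=(s-\tau_K)_+$ and $s''=(s-\tau_{K+1})_+$. Let $I_s$ be the indicator of the event
$$\sigma>s'',\qquad n_{s'}\in\Omega,\qquad \|n_{s'}-ws'\|_\infty\le(\ell+1)N .$$
It is $\mathcal F_{s'}$-measurable and equals $1$ for $s<\sigma$. Thus, for $t\le\sigma$, we have $\Xi_t=Q^t\Xi_0+\mathcal N_t+\mathcal E_t$, where
$$\mathcal N_t=\sum_{s<t}Q^{t-1-s}\zeta_s1_{s<\sigma},\qquad \mathcal E_t=N^{-1}\sum_{s<t}Q^{t-1-s}I_sG_s .$$

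Every moment of $U_s=I_sG_s$ is bounded by a power of $N$, as in the proof of Lemma 5. On $\{\sigma>s''\}$, Lemma 3(a) and (14) show that w.o.p., throughout $[s'',s]$, the profile is regular and $Z=Z_{s''}(1+O_\prec(N^{-0.47}))$. Lemma 5 therefore gives, w.o.p.,
$$U_s\prec\tau_0,\qquad \mathbb E[U_s\mid\mathcal F_{s-\tau_k}]\prec\tau_0/\tau_k\quad(\tau_k\le s,\ k\le K+1).$$
For $k=K+1$, we first condition on $\mathcal F_{s'}$, which produces $Z_{s'}S_KG$ times a bounded constant. Replacing $Z_{s'}$ by $Z_{s''}$ costs $\prec N^{-0.47}\tau_0/\tau_K$. Conditioning on $\mathcal F_{s''}$ then produces $S_{K+1}G$.

The second form of Lemma 2, together with (7), now gives w.o.p.
$$\mathcal E_t\prec\frac{\tau_0^2}N\big(N^{0.02}t^{1/4}+N^{-2.02}t\big),\qquad \nabla_r\mathcal E_t\prec\frac{\tau_0^2}N\big(N^{0.02}r^{1/2}+N^{-2.02}rt^{1/2}\big).$$
Since $t=O(N^4)$ and $r=O(N^2)$, we obtain w.o.p.
$$\|\mathcal E_t\|_\infty\le N^{-0.01}t^{1/4},\qquad [\mathcal E_t]\le N^{-0.01}. \tag{15}$$
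Azuma's inequality gives $[\mathcal N_t]\le\log N$ w.o.p. Thus $[n_t]=O(\log N)$ up to and including time $\sigma$. So w.o.p. only the height condition can stop the process.

Burkholder's inequality and the Fourier bounds for $Q$ give, for every $r$,
$$\|\mathcal N_t(x)-\mathcal N_{t'}(x')\|_{L^r}\le C_r\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big).$$
By Kolmogorov's criterion, $\epsilon\mathcal N$ has a Hölder norm in the variables $(X,T)$ with all moments bounded. In particular it is tight. Since it vanishes at $T=0$, for flat data and $\ell=1$ we also get
$$\mathbb P(\sigma\le t)\le C_r(t/N^4)^r\qquad\text{for all }r\text{ and }1\le t\le N^4. \tag{16}$$

To remove the stopping, run a flat interface until it leaves the strip $|n-wt|\le N$. Then start a new flat interface with the subsequent noise, and repeat. The durations are independent and identically distributed. By (16), each exceeds $cN^4$ with probability at least $1/2$. If $J_t$ counts the restarts, monotonicity gives
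$$\max_{s\le t}\|n_s-ws\|_\infty\le\|n_0\|_\infty+(N+3)(J_t+1). \tag{17}$$
For $t=O(N^4)$, $J_t$ has uniform exponential tails. So stopping before a given macroscopic time is arbitrarily unlikely when $\ell$ is large. Also, $\mathbb EJ_t\le C(1+t/N^4)$ for all $t$, which gives $v-w=O(N^{-3})$.

It remains to identify the limit. Lemma 4 and coupling in the light cone give $\mathcal T^{\tau_0}m_2=\chi+O(N^{-c})$. During $\tau_0$ steps, $Z$ changes by a factor $1+O(\tau_0/N)$. Lemma 2, with lags $0$ and $\tau_0$, therefore lets us replace $m_2$ by $\chi$ in macroscopic averages of $Z^2m_2$ before time $\sigma$.

Let $(\mathcal X,\varsigma)$ be a subsequential limit of $(\epsilon[Q^t\Xi_0+\mathcal N_t],\epsilon^4\sigma)$. Recall that $d\to0$, that $\theta/\epsilon\to2\kappa$, and that the sites have spacing $2$. For each smooth $\phi$, the process $\langle\mathcal X_T,\phi\rangle-\frac12\int_0^T\langle\mathcal X,\phi''\rangle$ is then a continuous martingale with bracket
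$$2\chi\int_0^{T\wedge\varsigma}\big\langle(1+2\kappa\mathcal X)^2,\phi^2\big\rangle .$$
By martingale representation and pathwise uniqueness for (5), as in [7], $\mathcal X$ agrees with the solution of (5) up to $\varsigma$. Use (15) and $n_t-wt=\theta^{-1}\log(1+\theta\Xi_t)$, and let $\ell\to\infty$. QED.

**Proof of Theorem 2:** Take $\ell=1$ and $\tau_0\le N^{\delta/10}$, and put $T=t/N^4\to0$. On $\{\sigma>t\}$ we have $\Xi_t=\mathcal N_t+\mathcal E_t$ and
$$n_t-wt=\Xi_t-\tfrac\theta2\Xi_t^2+O(N^{-2}|\Xi_t|^3). \tag{18}$$

The $L^r$ norms of $\mathcal N_t$ are $O(t^{1/4})$, and by (15) those of $\mathcal E_t$ are $o(t^{1/4})$. By (16), (17) and Cauchy-Schwarz, the event $\{\sigma\le t\}$ contributes $O(NT)$ to the means and $O(N^2T)$ to the second moments. These errors are $o(t^{1/2}/N)$ and $o(t^{1/2})$, respectively.

For $\tau_0\le s<t$, we have $Z_s\to1$ in probability, and hence $\mathbb E[\zeta_s^21_{s<\sigma}]=\chi+o(1)$, uniformly. Since $1\ll t\ll L^2$ and $d\to0$,
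$$\mathbb E\mathcal N_t^2=(\chi+o(1))\sum_{j<t}\|Q^j\|_2^2=(2\chi+o(1))\sqrt{t/\pi}.$$
Also $\mathbb E\mathcal N_t=0$, and the bounds on the conditional means of $U_s$ give
$$\mathbb E\mathcal E_t\prec\frac{\tau_0^2}N\big(t^{0.01}+N^{-2.02}t\big).$$
This is $o(t^{1/2}/N)$. So are the mean of the cubic term in (18) and $(v-w)t=O(NT)$. Taking the mean and variance in (18), with $\theta=(2\kappa+o(1))\epsilon$, gives both formulas. QED.

The two pseudo-EW laws thus have a single origin. To leading order, the mean height is the variance multiplied by $-\kappa\epsilon$, because the exponential of the height has almost constant mean. For $\kappa>0$, critical interfaces with $q<1/2$ move up, with an amplitude linear in $1/2-q$. Both features were reported in [5]. The mechanism suggested there, in which arcs steepen until they reach an inflection point of $v(a)$, plays no role on these time scales. Indeed, the slope over a distance $r$ is at most $r^{-1/2}\log^2N$ with probability tending to one.

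For $\kappa\neq0$, the window ends at $t\asymp\epsilon^{-4}$, where the full equation (4) takes over. As $\Lambda\to\infty$, its solution tends to the solution on the line, term by term in the Wiener chaos expansion of (5). For flat data on the line, the height, after subtracting a term linear in $T$ and dividing by a suitable multiple of $T^{1/3}$, converges to the GOE Tracy-Widom law [17,18]. Thus for $3/4\le p_0<1$ the model has KPZ fluctuations in the successive limits $\epsilon\to0$, $\Lambda\to\infty$, $T\to\infty$.

By rescaling (4), the crossover time is of order $\chi^{-2}(\kappa\epsilon)^{-4}$. The main simulations of [5] used $p_0=0.4$, close to the exact zero of $\kappa$ at $p_0=1/2$. This is a plausible reason for the very slow crossover seen there, although we have not estimated $\kappa$ at that value.

Several questions remain open. Theorems 1 and 2 hold for every $0<p_0<1$, but we have proved $\kappa\ne0$ only for $p_0\ge3/4$. We have not derived KPZ exponents at fixed $\epsilon$, where our only result is Theorem 3. Finally, reflection symmetry was essential in Lemma 3. At a general tilt the cube of the slope also appears, so the neighborhood of the inflection points of $v(a)$ requires a further argument.

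---

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[3] T. Nattermann and L.-H. Tang, Phys. Rev. A **45**, 7156 (1992).

[4] T. Gueudré, P. Le Doussal, A. Rosso, A. Henry and P. Calabrese, arXiv:1207.7305.

[5] P. Grassberger, arXiv:2111.11414.

[6] P. Grassberger, D. Dhar and P. K. Mohanty, arXiv:2212.13210, Sec. III.

[7] L. Bertini and G. Giacomin, Commun. Math. Phys. **183**, 571 (1997).

[8] A. Dembo and L.-C. Tsai, Commun. Math. Phys. **341**, 219 (2016).

[9] P. Gonçalves and M. Jara, Arch. Ration. Mech. Anal. **212**, 597 (2014).

[10] M. Hairer and J. Quastel, Forum Math. Pi **6**, e3 (2018).

[11] A. Adhikari and S. Chatterjee, *An invariance principle for the 1D KPZ equation*, Ann. Probab. **52** (2024).

[12] K. Yang, arXiv:2409.10513.

[13] B. Kołodziejek, E. Sorensen and X. Zeng, arXiv:2612.24334.

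[14] A. Kupiainen and M. Marcozzi, J. Stat. Phys. **166**, 876 (2017).

[15] S. Armstrong, T. Kuusi and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity* (Springer, 2019).

[16] E. Domany and W. Kinzel, Phys. Rev. Lett. **53**, 311 (1984).

[17] J. Quastel and S. Sarkar, arXiv:2008.06584.

[18] B. Virág, arXiv:2008.07241.
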